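\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{amsfonts}

\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\M}{{\rm M}}

\newtheorem{lem}{Lemma}[section]
\newtheorem{corol}[lem]{Corollary}
\newtheorem{theor}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[lem]{Definition}
\newtheorem{defis}[lem]{Definitions}
\newtheorem{exem}[lem]{Example}

\begin{document}
\title[Matrix rings over Leavitt algebras]{A short proof of the isomorphism theorem for matrix rings over Leavitt algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that the Leavitt algebra $L_n$ over any field is isomorphic to $\M_d(L_n)$
whenever $d$ and $n-1$ are coprime. A single substitution rule produces generating sets of
$\M_2(L_n)$. One of these sets, selected by a B\'ezout identity, has exactly the right size to fill
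$n$ matrices which satisfy the Leavitt relations and generate $\M_d(L_n)$. The same construction
serves for all $n,d\geq 2$. As consequences we recover the corresponding isomorphism for Cuntz
algebras and the classification of the algebras $\M_d(L_n)$ by $K_0$-data.
\end{abstract}

\maketitle

\section*{Introduction}

Fix a field $K$ and an integer $n\geq 2$, and let $L_n$ be the Leavitt algebra, whose definition is
recalled below. Leavitt \cite{L1} showed that $L_n\cong \M_d(L_n)$ forces $\gcd(d,n-1)=1$. The
converse is due to Abrams, \'Anh and Pardo \cite[Theorem 4.14]{AAP}. It was proved again, by means
of Leavitt path algebras, as the main isomorphism result of Abrams, \'Anh, Louly and Pardo
\cite[Theorem 5.9]{AALP}. Our purpose is to give a simpler proof of this converse. In Section
\ref{pairs} we construct a family of generating sets of $\M_2(L_n)$ (Proposition \ref{types}). In
Section \ref{iso} we arrange one of them into $n$ matrices of size $d$, and these define the
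isomorphism (Theorem \ref{main}). The only outside fact used is the simplicity of $L_n$, and we
include Leavitt's brief argument for it at the end.

The earlier proofs follow two routes. The first exhibits generators of $\M_d(L_n)$. It originates
in \cite{AAP}, and shorter versions were given by Dicks and Mart\'{\i}nez-P\'erez
\cite[Theorem 3.1]{DM} and by Khanh and Thanh \cite[Section 2]{KT}. After bringing $d$ into a
convenient range, one obtains the diagonal matrix units by an induction along the rotation of
$\Z/d\Z$ by $n-1$. One then cuts this cycle into two arcs, and uses a count or an auxiliary
permutation to distribute monomials compatibly with the arcs. A further computation links one arc
to the other. The second route changes graphs. In \cite{AALP} two graph moves are combined in a ten
step chain of isomorphisms, one step of which runs the Euclidean algorithm. The more general
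classification in \cite{ALPS} rests on theorems of Franks and Huang from symbolic dynamics. For
Higman--Thompson groups, Gorazd \cite{G} constructs the corresponding isomorphisms through moves on
gluing diagrams, also following the Euclidean algorithm.

We borrow from both routes. Lemma \ref{subst} is the shift move of \cite[Theorem 2.3]{AALP}, read
backwards and stated for generating sets. The idea of iterating it along the Euclidean algorithm
comes from \cite[Section 5]{AALP}; row operations of this kind go back to Franks \cite{F}. As in
\cite{AAP, DM, KT}, our generators are made of two sets of monomials and $d-2$ entries equal to $1$,
and the monomials are sorted into two classes. The new point is the choice of the two sets. The
constructions just cited keep one of them equal to the standard generators, whereas we vary both.
This lets us put all the entries $1$ on the subdiagonal of a single matrix, from which matrix units
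can be read off. The rotation, the two arcs and the attendant bookkeeping then disappear, as does
any restriction on the size of $d$.

\begin{defi}
The \emph{Leavitt algebra} $L_n$ is the unital $K$-algebra with generators $x_1,\dots,x_n$,
$y_1,\dots,y_n$ and defining relations
$$x_iy_j=\delta_{ij}\quad (1\leq i,j\leq n),\qquad \sum_{i=1}^n y_ix_i=1.$$
\end{defi}

This algebra is simple \cite[Theorem 2]{L2}. It has a $K$-linear involution with $y_i^*=x_i$, which
extends to matrices by $(z_{ij})^*=(z_{ji}^*)$. We call $Z^*$ the \emph{adjoint} of $Z$. A
\emph{word} is a product of $y_i$'s, the empty product $1$ included. Matrix units are denoted by
$e_{ij}$, and we write $m=n-1$ throughout.

\section{Generating sets for two by two matrices}\label{pairs}

\begin{defis}
A \emph{basis} is a finite set $U$ of words such that
$$u^*v=\delta_{uv}\quad (u,v\in U),\qquad \sum_{u\in U}uu^*=1.$$
A \emph{generating pair} consists of two bases, each divided into two possibly empty parts,
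$$U_1=U_{11}\sqcup U_{12},\qquad U_2=U_{21}\sqcup U_{22},$$
such that the elements $ue_{ij}$ ($u\in U_{ij}$, $1\leq i,j\leq 2$) and their adjoints generate
$\M_2(L_n)$ as a $K$-algebra. The \emph{type} of the pair is the $2\times 2$ matrix $T=(|U_{ij}|)$.
\end{defis}

The elements $ue_{ij}$ may be pictured as the edges of a graph with vertices $e_{11},e_{22}$ and
incidence matrix $T$, but we will need nothing about graph algebras.

\begin{exem}\label{start}
Take $U_{11}=\{y_1\}$, $U_{12}=\{y_2,\dots,y_n\}$, $U_{21}=\{1\}$ and $U_{22}=\emptyset$. The
element $e_{21}$ and its adjoint generate all four matrix units, and every $y_i$ occurs as an entry
of a generator. So this is a generating pair. Its type is $I+B$, where
$$B=\begin{pmatrix}0&m\\ 1&-1\end{pmatrix}.$$
\end{exem}

New generating pairs are obtained by substituting one basis into the other.

\begin{lem}\label{subst}
Let $\{i,j\}=\{1,2\}$, and suppose there is a generating pair of type $I+C$ with $C_{ij}>0$. If $C'$
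is obtained from $C$ by adding row $j$ to row $i$, then there is a generating pair of type $I+C'$.
\end{lem}

\begin{proof}
Choose $w\in U_{ij}$. Remove $w$ from $U_{ij}$, and for $k=1,2$ adjoin to $U_{ik}$ the words $wu$
with $u\in U_{jk}$. The new $U_i$ is a basis, because $w^*w=1$, $v^*w=0$ for the other $v\in U_i$,
and $\sum_{u\in U_j}(wu)(wu)^*=ww^*$. Row $i$ of the type gains row $j$ of $I+C$ and loses $1$ in
column $j$, so the new type is $I+C'$. The only generator removed is recovered as
$$we_{ij}=\sum_{k=1}^2\ \sum_{u\in U_{jk}}(wu\,e_{ik})(u\,e_{jk})^*. \qedhere$$
\end{proof}

We now iterate the lemma, using the classical factorization of a nonnegative matrix of determinant
$1$ into elementary matrices.

\begin{prop}\label{types}
Let $P=\left(\begin{smallmatrix}s&a\\ t&b\end{smallmatrix}\right)$ have nonnegative integer entries,
with $sb-at=1$ and $a<m$. Then there is a generating pair of type
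$$I+PB=\begin{pmatrix}1+a&ms-a\\ b&1+mt-b\end{pmatrix}.$$
\end{prop}

\begin{proof}
We use induction on the sum of the entries of $P$. The case $P=I$ is Example \ref{start}. If
$P\neq I$, then one row of $P$ is entrywise at least the other. For otherwise, as $\det P>0$, we
would have $s>t$ and $b>a$, and $1=sb-at\geq (t+1)(a+1)-at$ would give $a=t=0$ and $P=I$.

Subtracting the smaller row from the larger leaves a matrix
$P_0=\left(\begin{smallmatrix}s_0&a_0\\ t_0&b_0\end{smallmatrix}\right)$ which satisfies the
hypotheses and has a smaller sum of entries. So there is a generating pair of type $I+P_0B$. Since
$s_0b_0=1+a_0t_0>0$ and $a_0<m$, both off-diagonal entries $ms_0-a_0$ and $b_0$ of $P_0B$ are
positive. As $PB$ arises from $P_0B$ by adding one row to the other, Lemma \ref{subst} applies.
\end{proof}

\section{The isomorphism and its consequences}\label{iso}

\begin{theor}\label{main}
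Let $K$ be any field, and let $n\geq 2$ and $d\geq 1$ be integers with $\gcd(d,n-1)=1$. Then
$L_n\cong \M_d(L_n)$ as $K$-algebras.
\end{theor}

\begin{proof}
We may assume that $d\geq 2$.

\medskip

{\bf Step 1. The pair.} Choose integers $1\leq b\leq m$ and $t\geq 0$ with $bd=1+mt$, and put
$a=m-b$ and $s=d-t$. Then $0\leq a<m$ and $sb-at=bd-mt=1$; in particular $s>0$. Also
$ms=md-bd+1=ad+1$. Thus Proposition \ref{types} provides a generating pair of type
$$\begin{pmatrix}a+1&a(d-1)+1\\ b&b(d-1)\end{pmatrix},\qquad\mbox{where } a+b=n-1.$$

\medskip

{\bf Step 2. The matrices.} By a \emph{block} of $U_i$ we mean a row of length $d$ consisting of
one element of $U_{i1}$ followed by $d-1$ elements of $U_{i2}$. In view of the type, we can divide
$U_2$ into $b$ blocks, and $U_1$ into $a$ blocks and two remaining elements $u\in U_{11}$,
$v\in U_{12}$. Define $Y_1,\dots,Y_n\in \M_d(L_n)$ as follows.
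\begin{itemize}
\item $Y_1,\dots,Y_a$ have the blocks of $U_1$ as their first rows, and are zero elsewhere.
\item $Y_{a+1},\dots,Y_{n-1}$ have the blocks of $U_2$ as their second rows, and are zero elsewhere.
\item $Y_n=ue_{11}+ve_{1d}+\sum_{j=2}^{d-1}e_{j+1,j}$.
\end{itemize}
Each column of the $d\times nd$ matrix $Y=(Y_1\ \cdots\ Y_n)$ has exactly one nonzero entry. The
nonzero entries of each row list a basis, namely $U_1$ in the first row, $U_2$ in the second, and
$\{1\}$ in the others. Hence $Y^*Y=I_{nd}$ and $YY^*=I_d$; that is,
$$Y_k^*Y_l=\delta_{kl}I_d,\qquad \sum_{k=1}^nY_kY_k^*=I_d.$$
So $y_k\mapsto Y_k$, $x_k\mapsto Y_k^*$ defines a unital homomorphism
$\varphi:L_n\rightarrow \M_d(L_n)$, which is injective because $L_n$ is simple.

\medskip

{\bf Step 3. Surjectivity.} The image $A$ of $\varphi$ is closed under adjoints, and contains in
turn
$$e_{22}=\sum_{k=a+1}^{n-1}Y_kY_k^*,\qquad e_{j+1,2}=Y_ne_{j2}\quad (2\leq j<d),\qquad
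e_{11}=I_d-\sum_{j=2}^de_{j2}e_{j2}^*.$$
Let $i\in\{1,2\}$. Each $w\in U_{i1}$ is the $(i,1)$ entry of some $Y_k$, so
$we_{i1}=e_{ii}Y_ke_{11}\in A$. Each $w\in U_{i2}$ is the $(i,j)$ entry of some $Y_k$ with
$j\geq 2$, so $we_{i2}=e_{ii}Y_ke_{j2}\in A$. Since our pair is generating, $A$ contains the whole
upper left corner $\M_2(L_n)$. In particular $e_{12}\in A$, and therefore
$ze_{jl}=e_{j2}(ze_{22})e_{l2}^*\in A$ for all $z\in L_n$ and $1\leq j,l\leq d$. Thus
$A=\M_d(L_n)$.
\end{proof}

\begin{exem}
Let $n=5$ and $d=3$. Then $b=3$, $t=2$ and $a=s=1$. The matrix
$P=\left(\begin{smallmatrix}1&1\\ 2&3\end{smallmatrix}\right)$ is reached from $I$ by adding the
second row to the first, and then the first to the second twice. Starting from Example \ref{start}
and applying Lemma \ref{subst} with $w=y_2$, $w=1$ and $w=y_1$, we get
\begin{align*}
U_{11}&=\{y_1,y_2\}, & U_{12}&=\{y_3,y_4,y_5\},\\
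U_{21}&=\{y_2,y_1^2,y_1y_2\}, & U_{22}&=\{y_3,y_4,y_5,y_1y_3,y_1y_4,y_1y_5\}.
\end{align*}
An isomorphism $L_5\cong \M_3(L_5)$ is therefore given by
$$Y_1=\begin{pmatrix}y_1&y_3&y_4\\0&0&0\\0&0&0\end{pmatrix},\quad
Y_2=\begin{pmatrix}0&0&0\\y_2&y_3&y_4\\0&0&0\end{pmatrix},\quad
Y_3=\begin{pmatrix}0&0&0\\y_1^2&y_1y_3&y_1y_4\\0&0&0\end{pmatrix},$$
$$Y_4=\begin{pmatrix}0&0&0\\y_1y_2&y_1y_5&y_5\\0&0&0\end{pmatrix},\quad
Y_5=\begin{pmatrix}y_2&0&y_5\\0&0&0\\0&1&0\end{pmatrix}.$$
\end{exem}

The two known consequences recorded in \cite[Theorems 5.10 and 5.11]{AALP} now follow by the
arguments of \cite{AAP}. The first concerns the Cuntz algebra $\mathcal{O}_n$.

\begin{corol}
If $\gcd(d,n-1)=1$, then $\mathcal{O}_n\cong \M_d(\mathcal{O}_n)$.
\end{corol}

\begin{proof}
By \cite[Theorem 1.12]{C}, any $n$ isometries on a nonzero Hilbert space whose range projections
sum to $1$ generate a copy of $\mathcal{O}_n$. Take $K=\mathbb{C}$, and send the $y_i$ to the
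canonical isometries of $\mathcal{O}_n$ and the $x_i$ to their adjoints. The nonzero entries of the
$Y_k$ are words, so $Y_k^*$ is sent to the C$^*$-adjoint of the image of $Y_k$. By Step 2 the images
of the $Y_k$ are isometries whose range projections sum to $1$. By Step 3 they generate a dense
$*$-subalgebra of $\M_d(\mathcal{O}_n)$.
\end{proof}

\begin{corol}
Let $R=\M_d(L_n)$ and $R'=\M_{d'}(L_{n'})$, where $n,n'\geq 2$ and $d,d'\geq 1$. Then $R\cong R'$ if
and only if some isomorphism $K_0(R)\rightarrow K_0(R')$ carries $[1_R]$ to $[1_{R'}]$.
\end{corol}

\begin{proof}
Necessity is clear. By \cite[Theorem 4.2]{AGP}, $K_0(L_n)$ is cyclic of order $n-1$ with generator
$[1]$, so $(K_0(R),[1_R])\cong(\Z/(n-1)\Z,\overline{d})$. The condition on $K_0$ thus gives $n'=n$
and $d'\equiv dl \pmod{n-1}$ for some $l\geq 1$ coprime to $n-1$. The free $L_n$-modules of ranks
$1$ and $n$ are isomorphic, hence so are those of ranks $d'$ and $dl$. Passing to endomorphism rings
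and using Theorem \ref{main}, we get $R'\cong \M_d(\M_l(L_n))\cong R$.
\end{proof}

We end by observing that Theorem \ref{main} holds over any commutative unital ring $K$. Only the
injectivity of $\varphi$ used that $K$ is a field, and for this it is enough that every nonzero
ideal of $L_n$ contain a nonzero element $\lambda 1$ with $\lambda\in K$. Here is Leavitt's argument
\cite[Theorem 2]{L2}, which over a field proves the simplicity used above.

Let $0\neq z\in L_n$. We have $z=\sum zww^*$, the sum being over all words $w$ of a given length. If
that length is large, then some $zw$ is a nonzero linear combination of distinct words. Discard its
zero terms, and let $\lambda\mu$ be a remaining term with the word $\mu$ as short as possible. Then
$\mu^*zw$ is $\lambda 1$ plus a combination of nonempty words $\nu$. Put $\rho=y_1^ry_2$, where $r$
is at least the length of each $\nu$. The words $\rho$ and $\nu\rho$ differ in position $r+1$, so
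$\rho^*\nu\rho=0$. Hence $\rho^*\mu^*zw\rho=\lambda 1\neq 0$, as required.

\end{document}
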